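\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\relin}{relin}
\DeclareMathOperator{\osc}{osc}

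\title[\(\vee\)-systems, PK arrangements and random bases]{Euclidean \(\vee\)-systems, real PK arrangements\\ and random bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the correspondence of de Borbon, Panov and Veselov between irreducible Euclidean \(\vee\)-systems and real polyhedral K\"ahler (PK) arrangements.
A \(\vee\)-system carries a natural probability measure on its bases. The three PK conditions come from counting the vectors of a random basis, those that lie in a given subspace, and the pairs of vectors.
Conversely, the \(\vee\)-system of a PK arrangement is found by minimizing a finite sum of exponentials.
The argument rests on the Cauchy--Binet formula and one summation by parts.
It also yields the description of the moduli space of \(\vee\)-systems in a projective class.
\end{abstract}

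\maketitle

\section{Introduction}

The \(\vee\)-systems are finite vector configurations that generalize the root systems of Coxeter groups. They first appeared in Veselov's work \cite{veselov} on logarithmic solutions of the WDVV equations, and their geometry was developed by Feigin and Veselov \cite{fv}.

PK arrangements have a different origin. They are the weighted hyperplane arrangements along which a flat K\"ahler metric on complex projective space has its cone singularities \cite{panov,dbp-pk}. They are characterized by linear conditions on the weights together with one quadratic equation, which goes back to Hirzebruch \cite{hirzebruch}.

De Borbon, Panov and Veselov \cite{dbpv} discovered that over the reals the two notions are equivalent. Their theorem has since been used to bound the number of lines in a real PK line arrangement \cite{bound}. The proof in \cite{dbpv} first moves the normals of the hyperplanes to a tight frame with prescribed lengths, and then applies the frame-potential inequality in each plane spanned by two normals. For the first step it quotes four results: the inequalities defining a matroid base polytope, the dimension of this polytope, Barthe's theorem \cite{barthe}, and a uniqueness theorem from \cite{aks}.

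This scheme originates in the work of de Borbon and Panov \cite{dbp-hir} on complex arrangements, where the first step comes from the Kempf--Ness theorem and its extension to real weights \cite{klm}. Self-contained treatments of that step have been given by de Borbon \cite{db} for lines in \(\mathbb{RP}^2\) with equal weights, and by Kroeker and Lund \cite{kl} in an approximate form.

Here we obtain both steps from the Cauchy--Binet formula and assume none of these results. In a normalized tight frame \(\alpha_1,\dots,\alpha_n\in\R^d\), choose a basis \(B\) with probability equal to its squared determinant. Then \(\alpha_i\) is chosen with probability \(|\alpha_i|^2\), and the PK conditions reflect three evident facts:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(B\) consists of \(d\) vectors;
\item at most \(k\) of them lie in a given subspace of dimension \(k\);
\item they form \(\binom d2\) pairs.
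\end{enumerate}
To go back from an arrangement to a frame, we rescale the normals until the probabilities match the given weights.

\subsection{Main results}

Throughout, \(d\ge2\). All definitions are recalled in Section~\ref{sec:def}. The statements below are Theorems~1.1 and~1.2, Corollary~1.3 and Theorem~1.5 of \cite{dbpv}.

The first theorem passes from vectors to hyperplanes.

\begin{theorem}\label{thm:VtoPK}
If \(\mA=(\alpha_1,\dots,\alpha_n)\) is an irreducible Euclidean \(\vee\)-system in \(\R^d\), then the hyperplanes \(\alpha_i^\perp\) with the weights \(|\alpha_i|^2\) form a real PK arrangement.
\end{theorem}

The second reverses this construction.

\begin{theorem}\label{thm:PKtoV}
For every real PK arrangement \((\mH,w)\) in \(\R^d\) there is a Euclidean \(\vee\)-system \(\mA=(\alpha_1,\dots,\alpha_n)\) such that \((\alpha_1^\perp,\dots,\alpha_n^\perp)\) is linearly equivalent to \(\mH\) and \(|\alpha_i|^2=w_i\) for all \(i\). This system is irreducible, and it is unique up to orthogonal projective equivalence.
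\end{theorem}

\begin{corollary}\label{cor:bijection}
The assignment of Theorem~\ref{thm:VtoPK} induces a bijection from orthogonal projective classes of irreducible Euclidean \(\vee\)-systems to linear equivalence classes of real PK arrangements.
\end{corollary}

The estimate behind Theorem~\ref{thm:PKtoV} also controls the dependence on the weights. For a configuration \(\mV\), let \(P(\mV)\subset\R^n\) be the convex hull of the indicator vectors of its bases, and let \(\relin P(\mV)\) be its relative interior. Let \(\mM(\mV)\) be the set of Euclidean \(\vee\)-systems projectively equivalent to \(\mV\), modulo orthogonal projective equivalence, with the quotient topology.

\begin{theorem}\label{thm:moduli}
If \(\mV\) is irreducible and \(Q\) is its Hirzebruch quadratic form, then taking squared lengths is a homeomorphism from \(\mM(\mV)\) onto \(\relin P(\mV)\cap\ker Q\).
\end{theorem}

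Several ingredients of the proof are borrowed. The two-step scheme is that of \cite{dbp-hir,dbpv}. The random basis is a determinantal measure in the sense of Lyons \cite{lyons}. Proposition~\ref{prop:scaling}, which we prove in full, is a known form of Barthe's theorem \cite{barthe,cll,aks}, and the function we minimize, with its Cauchy--Binet expansion, is Barthe's. Lemma~\ref{lem:greedy} is the greedy argument of Edmonds \cite{edmonds}, and a similar telescoping estimate is used for Brascamp--Lieb inequalities in \cite{bcct}.

The contribution of this note is to read the PK conditions, and in particular the Hirzebruch quadratic form, as counts in a random basis, and to pass from them to the \(\vee\)-system directly. A single identity then gives the linear conditions, the quadratic condition and the critical point equation. A single inequality gives both existence and uniqueness. No polytope enters the proof of the correspondence.

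\subsection{Outline of the paper}

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:random} introduces the random basis, and Section~\ref{sec:hqf} counts its pairs. Section~\ref{sec:scaling} constructs the tight frame with prescribed lengths. Theorems~\ref{thm:VtoPK} and~\ref{thm:PKtoV} and Corollary~\ref{cor:bijection} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:moduli} in Section~\ref{sec:moduli}.

\section{\texorpdfstring{\(\vee\)}{V}-systems and real PK arrangements}\label{sec:def}

This section recalls the two structures and restates the linear PK conditions in terms of ranks. We write \([n]=\{1,\dots,n\}\). For \(x\in\R^n\) and \(I\subset[n]\) we put \(x(I)=\sum_{i\in I}x_i\) and \(I^c=[n]\setminus I\).

\subsection{Configurations}

A \emph{configuration} is a sequence \(\mV=(v_1,\dots,v_n)\) of non-zero, pairwise non-proportional vectors spanning \(\R^d\). The \emph{rank} \(r(I)\) is the dimension of the span of the \(v_i\) with \(i\in I\). A \emph{basis} is a set \(B\subset[n]\) with \(|B|=r(B)=d\).

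The configuration is \emph{irreducible} if it is not contained in the union of two complementary non-zero subspaces. Since it spans \(\R^d\), this means that
\begin{equation}\label{eq:irr}
r(I)+r(I^c)>d\qquad\text{whenever }\emptyset\ne I\subsetneq[n].
\end{equation}

A \emph{plane} of \(\mV\) is a subspace \(\Pi\) spanned by two of its vectors, and we put \(I_\Pi=\{i: v_i\in\Pi\}\). The plane is \emph{double} if \(|I_\Pi|=2\) and \emph{multiple} otherwise. Any two distinct vectors of \(\mV\) lie in exactly one plane.

The configurations \emph{projectively equivalent} to \(\mV\) are those of the form \((\lambda_iFv_i)_i\) with \(F\in\GL(d)\) and \(\lambda_i\ne0\). They all have the same rank function. If we can take \(F\in \mathrm O(d)\) and \(\lambda_i=\pm1\), we speak of \emph{orthogonal projective equivalence}.

\subsection{Euclidean \texorpdfstring{\(\vee\)}{V}-systems}

For a plane \(\Pi\) of a configuration \(\mA=(\alpha_1,\dots,\alpha_n)\), let \(A_\Pi\colon\Pi\to\Pi\) be the restriction of the symmetric operator \(\sum_{i\in I_\Pi}\alpha_i\alpha_i^\top\).

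\begin{definition}[\cite{veselov,fv,dbpv}]
We call \(\mA\) a \emph{Euclidean \(\vee\)-system} when:
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V1} \(\sum_{i=1}^n\alpha_i\alpha_i^\top=\Id\);
\item\label{V2} \(A_\Pi\) is scalar for each multiple plane \(\Pi\);
\item\label{V3} the two vectors in each double plane are orthogonal.
\end{enumerate}
A configuration satisfying \ref{V1} is a \emph{normalized tight frame}.
\end{definition}

\subsection{Real PK arrangements}

Let \(\mH=(H_1,\dots,H_n)\) be distinct linear hyperplanes in \(\R^d\), with normal vectors \(v_1,\dots,v_n\). Intersections of codimension two are the orthogonal complements of the planes spanned by two normals. Hence the \emph{Hirzebruch quadratic form} of \cite{dbp-my} can be written as
\begin{equation}\label{eq:Q}
Q(w)=\sum_{\Pi\text{ multiple}}\Big(\frac{w(I_\Pi)}2\Big)^2-\frac12\sum_{i=1}^n(\sigma_i-1)w_i^2-\frac{w([n])^2}{2d},
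\end{equation}
where \(\sigma_i\) counts the multiple planes containing \(v_i\). It depends only on the rank function of the normals.

\begin{definition}[\cite{panov,dbp-pk,dbpv}]
Given \(w\in(0,1)^n\), we call \((\mH,w)\) a \emph{real PK arrangement} when:
\begin{enumerate}[label=\textup{(PK\arabic*)}]
\item\label{PK1} \(w([n])=d\);
\item\label{PK2} \(\sum_{i:\,L\subset H_i}w_i<\codim L\) for each intersection \(L\ne\{0\},\R^d\) of hyperplanes of \(\mH\);
\item\label{PK3} \(Q(w)=0\).
\end{enumerate}
\end{definition}

Two arrangements are \emph{linearly equivalent} if some \(F\in\GL(d)\) takes the \(i\)-th hyperplane of one to the \(i\)-th hyperplane of the other for all \(i\). For weighted arrangements we also require equal weights. Since \(F(v^\perp)=(F^{-\top}v)^\perp\), linear equivalence of arrangements is the same as projective equivalence of their normals.

\begin{definition}
A vector \(w\in\R^n\) is \emph{stable} for a configuration if
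\[
w([n])=d\qquad\text{and}\qquad 0<w(I)<r(I)\quad\text{whenever }\emptyset\ne I\subsetneq[n].
\]
\end{definition}

\begin{lemma}\label{lem:dictionary}
The pair \((\mH,w)\) is a real PK arrangement if and only if the normals span \(\R^d\), \(w\) is stable for them, and \(Q(w)=0\).
\end{lemma}

\begin{proof}
Suppose that \((\mH,w)\) is PK. If \(0<r(I)<d\), then \ref{PK2} for \(L=\bigcap_{i\in I}H_i\) gives \(w(I)<r(I)\). By \ref{PK1} this cannot apply to \(I=[n]\), so the normals span. If \(r(I)=d\) and \(I\ne[n]\), then \(w(I)<w([n])=r(I)\). Thus \(w\) is stable.

Conversely, stability gives \(0<w_i<1\) for \(I=\{i\}\), and \ref{PK2} for \(I=\{i:L\subset H_i\}\).
\end{proof}

\section{The random basis of a tight frame}\label{sec:random}

This section contains the identity on which the rest of the paper depends. For a basis \(B\) of a configuration \(\mV\), let \(v_B\) be the square matrix with columns \(v_i\), \(i\in B\). The Cauchy--Binet formula states that, for all \(x\in\R^n\),
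\begin{equation}\label{eq:CB}
\det\Big(\sum_{i=1}^n x_i\,v_iv_i^\top\Big)=\sum_B(\det v_B)^2\prod_{i\in B}x_i ,
\end{equation}
where \(B\) runs over the bases.

Let \(\mA\) be a normalized tight frame and put \(w_i=|\alpha_i|^2\). By \eqref{eq:CB} with all \(x_i=1\), the positive numbers \(p_B=(\det\alpha_B)^2\) add up to \(1\). For a function \(f\) on the bases we write \(\E f(B)=\sum_Bp_Bf(B)\).

\begin{lemma}\label{lem:moments}
For each \(I\subset[n]\) and each plane \(\Pi\) of \(\mA\),
\[
\E\,|B\cap I|=w(I)\qquad\text{and}\qquad \E\binom{|B\cap I_\Pi|}{2}=\det A_\Pi .
\]
In particular, \(\sum_{B\ni i}p_B=|\alpha_i|^2\) and \(w([n])=d\).
\end{lemma}

\begin{proof}
Put \(A=\sum_{i\in I}\alpha_i\alpha_i^\top\). Taking \(x_i=1+z\) on \(I\) and \(x_i=1\) on \(I^c\) in \eqref{eq:CB}, we get
\[
\det(\Id+zA)=\E\,(1+z)^{|B\cap I|}.
\]
The coefficient of \(z\) on the left is \(\tr A=w(I)\). If \(I=I_\Pi\), then \(A\) equals \(A_\Pi\) on \(\Pi\) and vanishes on \(\Pi^\perp\), so the coefficient of \(z^2\) is \(\det A_\Pi\).
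\end{proof}

\begin{lemma}\label{lem:stable}
If \(\mA\) is irreducible, then \(w\) is stable.
\end{lemma}

\begin{proof}
Let \(\emptyset\ne I\subsetneq[n]\). Every basis satisfies \(|B\cap I|\le r(I)\). A basis extending a maximal independent subset of \(I^c\) satisfies \(|B\cap I|=d-r(I^c)<r(I)\), by \eqref{eq:irr}. Averaging gives \(w(I)<r(I)\). Clearly \(w(I)>0\).
\end{proof}

\section{The Hirzebruch quadratic form as a count of pairs}\label{sec:hqf}

We now show that the \(\vee\)-systems are the normalized tight frames in which every \(\det A_\Pi\) attains an upper bound determined by the lengths. For \(w\in\R^n\) this bound is
\[
c_\Pi=\begin{cases}
w_iw_j&\text{if }I_\Pi=\{i,j\},\\[2pt]
\tfrac14\,w(I_\Pi)^2&\text{if \(\Pi\) is multiple.}
\end{cases}
\]

\begin{lemma}\label{lem:Q}
If \(w([n])=d\), then \(Q(w)=\binom d2-\sum_\Pi c_\Pi\), the sum being over all planes.
\end{lemma}

\begin{proof}
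Let \(C\) and \(D\) be the sums of \(c_\Pi\) over the multiple and the double planes, respectively. The expansion of \(4C+2D\) contains \(w_iw_j\) once for each ordered pair \(i\ne j\), and contains \(w_i^2\) exactly \(\sigma_i\) times. Hence \(4C+2D=d^2+\sum_i(\sigma_i-1)w_i^2\), and \eqref{eq:Q} becomes
\[
Q(w)=C-\tfrac12(4C+2D-d^2)-\tfrac d2=\tbinom d2-C-D.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pairs}
Let \(\mA\) be a normalized tight frame with squared lengths \(w_i\). Then \(Q(w)\le0\), and \(Q(w)=0\) exactly when \(\mA\) is a Euclidean \(\vee\)-system.
\end{proposition}

\begin{proof}
Each of the \(\binom d2\) pairs in a basis lies in exactly one plane. Averaging with Lemma~\ref{lem:moments} gives \(\binom d2=\sum_\Pi\det A_\Pi\). By Lemma~\ref{lem:Q},
\begin{equation}\label{eq:defect}
Q(w)=\sum_\Pi(\det A_\Pi-c_\Pi).
\end{equation}
If \(I_\Pi=\{i,j\}\), then \(\det A_\Pi\) is the Gram determinant of \(\alpha_i,\alpha_j\), so the summand is \(-(\alpha_i,\alpha_j)^2\). If \(\Pi\) is multiple and \(A_\Pi\) has eigenvalues \(\lambda,\mu\), then \(\lambda+\mu=w(I_\Pi)\), so the summand is \(-\frac14(\lambda-\mu)^2\). Thus no summand is positive, and all of them vanish exactly when \ref{V2} and \ref{V3} hold.
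\end{proof}

\begin{remark}
Proposition~\ref{prop:pairs} is proved in \cite[Section~6]{dbpv} with the frame potential. The identity obtained there is equivalent to \eqref{eq:defect}, since \(2\det A_\Pi=(\tr A_\Pi)^2-\tr A_\Pi^2\).
\end{remark}

\begin{example}
The six vectors \(\frac12(e_i-e_j)\), \(1\le i<j\le4\), form a \(\vee\)-system of rank \(3\) with all weights \(\frac12\). Its random basis is a uniform spanning tree of the complete graph on four vertices. The tree contains two sides of a given triangle with probability \(\frac9{16}\), and two given disjoint edges with probability \(\frac14\). Condition \ref{PK3} reads \(4\cdot\frac9{16}+3\cdot\frac14=\binom32\).
\end{example}

\section{Tight frames with prescribed lengths}\label{sec:scaling}

In this section \(\mV\) is a configuration and \(w\) is stable for \(\mV\). We construct a normalized tight frame in the projective class of \(\mV\) with squared lengths \(w_i\). Put
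\[
\varepsilon=\min_{\emptyset\ne I\subsetneq[n]}\big(r(I)-w(I)\big)>0,\qquad \osc t=\max_it_i-\min_it_i\quad(t\in\R^n).
\]

\begin{lemma}\label{lem:greedy}
For every \(t\in\R^n\) there is a basis \(B\) with \(t(B)-(w,t)\ge\varepsilon\osc t\).
\end{lemma}

\begin{proof}
Renumber so that \(t_1\ge\dots\ge t_n\). Let \(B\) consist of those \(k\) for which \(v_k\) is not in the span of \(v_1,\dots,v_{k-1}\). Then \(B\) is a basis and \(|B\cap[k]|=r([k])\) for all \(k\). Summing by parts and using \(r([n])=w([n])\), we get
\[
t(B)-(w,t)=\sum_{k=1}^{n-1}(t_k-t_{k+1})\big(r([k])-w([k])\big)\ge\varepsilon\,(t_1-t_n).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:scaling}
Up to orthogonal projective equivalence, the projective class of \(\mV\) contains exactly one normalized tight frame with squared lengths \(w_1,\dots,w_n\).
\end{proposition}

\begin{proof}
For \(t\in\R^n\) the matrix \(M_t=\sum_ie^{t_i}v_iv_i^\top\) is positive definite, and the vectors
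\[
\alpha_i(t)=e^{t_i/2}M_t^{-1/2}v_i
\]
form a normalized tight frame \(\mA(t)\). Up to orthogonal projective equivalence, the class of \(\mV\) contains no others. Indeed, if \(\beta_i=\lambda_iFv_i\) is such a frame and \(e^{t_i}=\lambda_i^2\), then \(FM_tF^\top=\Id\). So \(G=FM_t^{1/2}\) is orthogonal and \(\beta_i=\pm G\alpha_i(t)\).

Consider the function
\[
\Phi(t)=\sum_B(\det v_B)^2\,e^{t(B)-(w,t)}.
\]
Its terms are proportional to the probabilities \(p_B=(\det v_B)^2e^{t(B)}/\det M_t\) of \(\mA(t)\), so they are equal to \(p_B\Phi(t)\). By Lemma~\ref{lem:moments},
\[
\frac{\partial\Phi}{\partial t_i}=\Phi(t)\Big(\sum_{B\ni i}p_B-w_i\Big)=\Phi(t)\big(|\alpha_i(t)|^2-w_i\big).
\]
Thus \(\mA(t)\) has the required lengths exactly when \(t\) is a critical point of \(\Phi\). Adding one constant to all the \(t_i\) changes neither \(\Phi(t)\) nor \(\mA(t)\). It remains to show that \(\Phi\) has a critical point, and that it is unique up to such a constant.

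\emph{Existence.} Let \(m=\min_B(\det v_B)^2>0\). Lemma~\ref{lem:greedy} gives
\begin{equation}\label{eq:growth}
\Phi(t)\ge m\,e^{\varepsilon\osc t}.
\end{equation}
Hence \(\Phi\) tends to infinity on the hyperplane \(t_n=0\) and attains a minimum there. By invariance, this is a minimum on all of \(\R^n\).

\emph{Uniqueness.} Let \(t,u\in\R^n\) with \(\osc u>0\). The function \(s\mapsto\Phi(t+su)\) is a combination, with positive coefficients, of the exponentials \(e^{s(u(B)-(w,u))}\). By Lemma~\ref{lem:greedy} at least one of them is non-constant, so the second derivative is everywhere positive. Therefore \(t\) and \(t+u\) cannot both be critical.
\end{proof}

\section{The correspondence, Theorems~\ref{thm:VtoPK} and~\ref{thm:PKtoV}}\label{sec:proofs}

Both directions now follow by combining the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:VtoPK}]
The weights \(w_i=|\alpha_i|^2\) are stable by Lemma~\ref{lem:stable}, and \(Q(w)=0\) by Proposition~\ref{prop:pairs}. Now apply Lemma~\ref{lem:dictionary}.
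\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PKtoV}]
By Lemma~\ref{lem:dictionary}, the normals of \(\mH\) form a configuration \(\mV\) for which \(w\) is stable and \(Q(w)=0\). Proposition~\ref{prop:scaling} provides a normalized tight frame \(\mA\) in the projective class of \(\mV\) with squared lengths \(w_i\). Its arrangement is linearly equivalent to \(\mH\) and has the same form \(Q\), so \(\mA\) is a \(\vee\)-system by Proposition~\ref{prop:pairs}. It is irreducible because
\[
r(I)+r(I^c)>w(I)+w(I^c)=d\qquad\text{whenever }\emptyset\ne I\subsetneq[n].
\]
Any other \(\vee\)-system as in the statement is also a normalized tight frame in the class of \(\mV\) with squared lengths \(w_i\). Uniqueness therefore follows from Proposition~\ref{prop:scaling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bijection}]
Isometries and changes of sign preserve the lengths and the linear class of the arrangement, so Theorem~\ref{thm:VtoPK} gives a map between the equivalence classes. Its surjectivity and injectivity are the existence and uniqueness in Theorem~\ref{thm:PKtoV}.
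\end{proof}

\section{The moduli space, Theorem~\ref{thm:moduli}}\label{sec:moduli}

Finally, we let the weights vary. The passage from the zeros of \(Q\) to its kernel follows \cite{dbp-hir,dbpv}, and continuity comes from \eqref{eq:growth}.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Let \(U\) be the set of stable weights for \(\mV\). It is open in the hyperplane \(\Sigma=\{w([n])=d\}\), and it is non-empty by Lemma~\ref{lem:stable} applied to \(\mA(0)\). By Proposition~\ref{prop:scaling} and Lemma~\ref{lem:moments}, each \(w\in U\) is an average of indicator vectors of bases. So \(P(\mV)\) has non-empty interior in \(\Sigma\), and this interior contains \(U\). Conversely, for \(\emptyset\ne I\subsetneq[n]\) the inequalities \(0\le w(I)\le r(I)\) hold on \(P(\mV)\). They are strict in its interior because \(w(I)\) is non-constant on \(\Sigma\). Hence \(U=\relin P(\mV)\).

By Propositions~\ref{prop:pairs} and~\ref{prop:scaling}, \(Q\le0\) on \(U\), and so on the open cone over \(U\). A zero of \(Q\) in \(U\) is therefore a local maximum and lies in \(\ker Q\). Together with Lemma~\ref{lem:stable}, the same propositions show that the squared lengths define a continuous bijection \(\mM(\mV)\to U\cap\ker Q\).

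For \(w\in U\), let \(t(w)\) be the minimum point of \(\Phi\) with \(t_n=0\). The value \(\Phi(0)=\det M_0\) does not depend on \(w\), and \eqref{eq:growth} gives
\[
\varepsilon\osc t(w)\le\log(\det M_0/m).
\]
Since \(\varepsilon\) is positive and continuous on \(U\), the map \(w\mapsto t(w)\) is locally bounded. If \(w^k\to w\) in \(U\), then every limit point \(t\) of \(t(w^k)\) satisfies \(|\alpha_i(t)|^2=w_i\) for all \(i\), so it equals \(t(w)\). Thus \(w\mapsto\mA(t(w))\) is continuous, and it induces the inverse of our bijection.
\end{proof}

\end{document}
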